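# A short proof of the existence of subsequential limits of the planar Ising magnetization field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Camia proved that the critical planar Ising magnetization field has subsequential scaling limits, both in the Wasserstein sense and as a random distribution. We give a proof in two short lemmas. It works at every temperature, uses no estimate on the decay of correlations, and quotes no correlation inequality. It needs neither the FK representation nor the Bochner–Minlos theorem. In a separate section we reprove Camia's companion theorem on removing the small-cluster cutoff, replacing RSW theory by the non-planarity of $K_{3,3}$.

## 1. Statement and background

Let $(S_x)_{x\in\mathbb Z^2}$ be the zero-field nearest-neighbour Ising model at inverse temperature $\beta\ge0$. Its law is the translation-invariant limit, over boxes $V\uparrow\mathbb Z^2$, of the measures with weights $\exp(\beta\sum_{xy\in E(V)}S_xS_y)$. At $\beta_c=\frac12\log(1+\sqrt2)$ this is the unique Gibbs state.

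For $0<a\le1$ put $\Lambda_a=[0,1/a]^2\cap\mathbb Z^2$ and, as in [4],
$$
\Phi^a(f)=\Theta_a\sum_{x\in\mathbb Z^2}f(ax)S_x,\qquad 
\Theta_a^{-2}=\mathbb E\Big(\sum_{x\in\Lambda_a}S_x\Big)^2 .
$$
Write $C_c$ and $\mathcal D$ for the continuous and the smooth compactly supported real functions on $\mathbb R^2$. The Wasserstein distance $W_2$ between two laws on $\mathbb R$ is the infimum of $\|X-Y\|_2$ over their couplings. Set
$$
\|f\|_*=\sum_{j\in\mathbb Z^2}\ \sup_{j+[0,1)^2}|f| .
$$
If $f$ is supported in $[-N,N]^2$ with $N\in\mathbb N$, then $\|f\|_*\le(2N+1)^2\|f\|_\infty$.

**Theorem 1.** *Let $\beta\ge0$. Every sequence $a_n\to0$ has a subsequence along which, for every $f\in C_c$, the law of $\Phi^{a_n}(f)$ converges in $W_2$ to a law $P_f$ with finite second moment. Every such subsequential limit has the following properties.*

1. *$W_2(P_f,P_g)\le\|f-g\|_*$ for all $f,g\in C_c$.*
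2. *There is a random $\Phi^0\in\mathcal D'$ with $\mathbb E e^{i\Phi^0(f)}=\int e^{ix}\,dP_f(x)$ for all $f\in\mathcal D$. One can take $\Phi^0=\partial_1^2\partial_2^2U$ for a random continuous function $U$.*

At $\beta=\beta_c$ this gives the main theorem of Camia [4, Theorem 1]. That theorem asserts continuity of $f\mapsto P_f$ under uniform convergence. The assertion must be read with supports in a common compact set, which is what the proof in [4] establishes and what item 1 implies. Without a restriction on supports it is false, as Section 3 shows.

### Previous proofs

Camia's proof follows ideas of Camia and Newman [7]. It bounds second moments using the FK representation and critical two-point estimates from the RSW paper of Duminil-Copin, Hongler and Nolin [8]. It quotes a fourth-moment bound. It then diagonalizes over a dense set of test functions, uses completeness of $W_2$, and verifies the hypotheses of the Bochner–Minlos theorem. Aizenman and Duminil-Copin [2, §1.2] outline a similar dense-set construction in their work on dimension four, invoking the infrared bound.

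Stronger results are known at $\beta_c$, by longer arguments.

- Camia, Garban and Newman [6] prove tightness in $H^{-3}$ from two-point estimates, a Fourier expansion and Rellich's theorem. They also prove uniqueness and conformal covariance of the limit.
- Furlan and Mourrat [10] obtain the sharp Besov regularity using wavelets.
- Camia, Conijn and Kiss [5] construct the continuum cluster representation.

We do not reprove these results.

### What is new

The contribution is the proof, which has two steps.

1. **Moments.** The second-moment bound follows from the normalization and positivity of correlations. The expansion that proves positivity also gives the fourth-moment bound, once two Ising spins are read as one fourth root of unity.
2. **Compactness.** We integrate the field to a continuous random function and apply Kolmogorov's tightness criterion. A single extraction then handles all test functions and produces $\Phi^0$.

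The only theorems used are the following textbook facts [11, Corollary 16.9, Theorems 16.3 and 4.30].

- **Kolmogorov's criterion.** Let $U_n$ be random continuous functions on $\mathbb R^2$ with $U_n(0)=0$. Suppose that for some $p,b>0$ and every $N$, we have $\mathbb E|U_n(z)-U_n(z')|^p\le C_N|z-z'|^{2+b}$ on $[-N,N]^2$, uniformly in $n$. Then $(U_n)$ is tight for locally uniform convergence.
- **Prokhorov and Skorokhod.** A tight sequence in a Polish space has a subsequence that can be realized on one probability space so as to converge almost surely.

Section 4 gives a proof of Camia's second theorem without RSW estimates or the exact two-point asymptotics. It is not needed for Theorem 1.

## 2. Proof of Theorem 1

**Lemma 1.** *For every $a\in(0,1]$ and every bounded $f$ of bounded support,*
$$
\|\Phi^a(f)\|_2\le\|f\|_*,\qquad \|\Phi^a(f)\|_4\le3^{1/4}\|f\|_* .
$$

*Proof.* In a finite box $V$, consider spins $z_x$ taking values in the $q$-th roots of unity, with weight
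$$
\exp\Big(J\sum_{xy\in E(V)}(z_x\bar z_y+\bar z_xz_y)\Big),\qquad J\ge0 .
$$
Every monomial in these spins has nonnegative expectation. Indeed, the exponential expands into monomials with nonnegative coefficients, and the sum of a monomial over all configurations is $0$ or $q^{|V|}$. Taking $q=2$ and $J=\beta/2$ gives
$$
\mathbb E[S_{x_1}\cdots S_{x_p}]\ge0. \tag{1}
$$

Now let $S'$ be an independent copy of $S$ in $V$, and put
$$
Z_x=\frac{S_x+iS'_x}{1+i}\in\{1,i,-1,-i\}.
$$
Since $Z_x\bar Z_y+\bar Z_xZ_y=S_xS_y+S'_xS'_y$, the field $Z$ is the model above with $q=4$ and $J=\beta$. For $A\subset V$ let $M=\sum_{x\in A}S_x$ and $M'=\sum_{x\in A}S'_x$. As $(1+i)^4=-4$,
$$
2\,\mathbb EM^4-6(\mathbb EM^2)^2=\operatorname{Re}\mathbb E(M+iM')^4=-4\,\mathbb E\Big(\sum_{x\in A}Z_x\Big)^4\le0 .
$$
Thus
$$
\mathbb EM^4\le3(\mathbb EM^2)^2. \tag{2}
$$
Both (1) and (2) pass to the limit $V\uparrow\mathbb Z^2$.

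Suppose $f$ vanishes outside one square $Q=j+[0,1)^2$. The set $\{x\in\mathbb Z^2:ax\in Q\}$ lies in a lattice translate of $\Lambda_a$. Expanding the power and using (1) and translation invariance, we get, for $p=2,4$,
$$
\mathbb E\,\Phi^a(f)^p\le\|f\|_\infty^p\ \mathbb E\Big(\Theta_a\sum_{x\in\Lambda_a}S_x\Big)^p .
$$
The last expectation equals $1$ for $p=2$, and by (2) it is at most $3$ for $p=4$. For general $f$, sum over the squares using Minkowski's inequality. ∎

*Credit.* Inequality (1) is due to Griffiths, and (2) is a case of Lebowitz's inequality [12], whose original proof also duplicates the system. The identification of two Ising models with a four-state clock model goes back to Suzuki [16]. Combining replicas with roots of unity to express cumulants is also classical; see [17]. I know no reference for the derivation of (2) above, but it may be folklore.

The next lemma imitates the construction of white noise as a derivative of the Brownian sheet. Write $L=\partial_1^2\partial_2^2$.

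**Lemma 2.** *Let $\Psi_n=\sum_{x\in\mathbb Z^2}\xi_{n,x}\delta_{a_nx}$ have real random coefficients, and suppose $\|\Psi_n(f)\|_4\le2\|f\|_*$ for all $n$ and all $f\in C_c$. Then a subsequence can be realized on one probability space, together with a random continuous function $U$, so that $\Psi_n(f)$ converges in $L^2$ for every $f\in C_c$. For $f\in\mathcal D$ the limit is $\int U\,Lf$.*

*Proof.* For $s,u\in\mathbb R$ let
$$
k(s,u)=\tfrac12\big(|s-u|-(1-s)|u|-s|1-u|\big).
$$
This function is locally Lipschitz, and $k(0,u)=0$. It vanishes when $u\ge\max(1,s)$ or $u\le\min(0,s)$. Its last two terms are affine in $s$, so $\partial_s^2k(\cdot,u)=\delta_u$.

For $z,w\in\mathbb R^2$ define
$$
K_z(w)=k(z_1,w_1)\,k(z_2,w_2),\qquad U_n(z)=\Psi_n(K_z).
$$
For $N\ge1$ and $z,z'\in[-N,N]^2$, the function $K_z$ is supported in $[-N,N]^2$, and $\|K_z-K_{z'}\|_*\le C_N|z-z'|$. Hence $U_n$ is locally a finite sum of continuous functions, and
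$$
U_n(0)=0,\qquad LU_n=\Psi_n,\qquad \mathbb E|U_n(z)-U_n(z')|^4\le(2C_N)^4|z-z'|^4 .
$$
Since $4>2$, Kolmogorov's criterion applies. By Prokhorov and Skorokhod we may assume that, along a subsequence, $U_n\to U$ locally uniformly, almost surely. The identity $\Psi_n=LU_n$ realizes the $\Psi_n$ on the same probability space.

For $f\in\mathcal D$,
$$
\Psi_n(f)=\int U_n\,Lf\ \longrightarrow\ \int U\,Lf
$$
almost surely. The sequence is bounded in $L^4$, so it also converges in $L^2$.

For $f\in C_c$ and any $g\in\mathcal D$, it follows that
$$
\limsup_{n,n'\to\infty}\|\Psi_n(f)-\Psi_{n'}(f)\|_2\le4\|f-g\|_* .
$$
Mollifying $f$ makes the right side arbitrarily small. So $\Psi_n(f)$ converges in $L^2$. ∎

*Proof of Theorem 1.* By Lemma 1, Lemma 2 applies to $\Psi_n=\Phi^{a_n}$. Convergence in $L^2$ implies convergence of laws in $W_2$, which gives the required subsequence.

Now let $(P_f)$ be any subsequential limit. Item 1 follows by passing to the limit in $\|\Phi^a(f)-\Phi^a(g)\|_2\le\|f-g\|_*$. For item 2, apply Lemma 2 to the subsequence defining $(P_f)$ and set $\Phi^0=LU$. Then $\Phi^0(f)=\int U\,Lf$ has law $P_f$ for every $f\in\mathcal D$. ∎

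## 3. Why supports must be controlled

Choose $f_N\in C_c$ with $0\le f_N\le1/N$ and $f_N=1/N$ on $[0,2N]^2$. For $a\le1$, the set $\{x\in\mathbb Z^2:ax\in[0,2N]^2\}$ contains $N^2$ disjoint translates of $\Lambda_a$. By (1),
$$
\mathbb E\,\Phi^a(f_N)^2\ge N^{-2}\cdot N^2=1 .
$$
So every subsequential limit satisfies $W_2(P_{f_N},\delta_0)\ge1$, although $\|f_N\|_\infty\to0$. The map $f\mapsto P_f$ is therefore never continuous for the supremum norm on all of $C_c$.

## 4. Removing the cutoff

From now on $\beta=\beta_c$. In the FK representation, the spins are obtained by giving each FK cluster an independent fair sign. Following [4], let $\Phi^a_\varepsilon$ be the field obtained from $\Phi^a$ by discarding the clusters whose rescaled outer boundary loop has diameter at most $\varepsilon$. A discarded cluster itself has rescaled diameter at most $\varepsilon$.

**Theorem 2** (cf. [4, Theorem 2]). *Every sequence $a_n\to0$ has a subsequence along which, for all $f\in C_c$ and all integers $m\ge1$, the laws of $\Phi^{a_n}(f)$ and $\Phi^{a_n}_{1/m}(f)$ converge in $W_2$. The limits $P_f$ and $P_{f,m}$ satisfy*
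$$
W_2(P_f,P_{f,m})\le Cm^{-1/2}\|f\|_*
$$
*for an absolute constant $C$.*

Camia states this without a rate. His proof uses the exact two-point exponent $1/4$ and would give the better rate $m^{-7/8}$.

Write $\tau(x)=\mathbb E S_0S_x>0$, $t(n)=\tau((n,0))$ and $|x|=\max(|x_1|,|x_2|)$. We use three classical facts.

- **(A)** The function $t$ is nonincreasing, and $t(|x_1|+|x_2|)\le\tau(x)\le t(|x|)$ (Messager and Miracle-Solé [14]).
- **(B)** At $\beta_c$, $\sum_x\tau(x)=\infty$ (Simon [15]; see also [9, §2.2]).
- **(C)** For every continuous map of the graph $K_{3,3}$ into the plane, the images of some two vertex-disjoint edges meet (van Kampen [18]; see also [13, Chapter 5]).

The next lemma is the standard random-current switching argument of Griffiths, Hurst and Sherman, as developed by Aizenman [1]. We include its proof.

**Lemma 3.** *Let $\tau^V$ be the two-point function in a finite box $V$. For all distinct $x,y\in V$ there is a random lattice path $\gamma_{xy}$ from $x$ to $y$ such that, for distinct $x,y,u,v$ and independent paths,*
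$$
\mathbb P(\gamma_{xy}\cap\gamma_{uv}\ne\emptyset)\le\frac{\tau^V_{xu}\,\tau^V_{yv}}{\tau^V_{xy}\,\tau^V_{uv}} .
$$

*Proof.* A *word* is a finite sequence of edges of $V$. A word of length $n$ has weight $\beta^n/n!$. Its *boundary* is its set of vertices of odd degree, counting edges with multiplicity. Let $T_A$ be the total weight of the words with boundary $A$. Expanding the Ising weight gives $\tau^V_{xy}=T_{\{x,y\}}/T_\emptyset$.

Sample a word with boundary $\{x,y\}$ in proportion to its weight. By parity of degrees, its edges contain a path from $x$ to $y$. Let $\gamma_{xy}$ be one such path.

Two words of lengths $j$ and $n-j$ can be interleaved in $\binom nj$ ways. Hence $T_AT_B$ is the total weight of the words with letters coloured red and blue whose red boundary is $A$ and whose blue boundary is $B$.

Take $A=\{x,y\}$ and $B=\{u,v\}$. If the two paths meet, the uncoloured word contains a set of letters forming a simple path from $y$ to $u$. Choose this set by a rule depending only on the uncoloured word, and swap the colours on it. This is a weight-preserving injection into the coloured words with boundaries $\{x,u\}$ and $\{y,v\}$. Dividing by $T_{\{x,y\}}T_{\{u,v\}}$ gives the claim. ∎

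Using planarity to force currents to intersect is an idea from [1] and [3]. The following application to comparing scales is, to my knowledge, new. Its conclusion is weaker than the known asymptotics of $t$.

**Lemma 4.** *For all integers $m,r\ge1$, we have $t(mr)\ge t(r)/(400m)$.*

*Proof.* Fix $r$ and put $g(m)=m\,t(mr)/t(r)$.

Place the vertices of $K_{3,3}$ at $\{0,1,2\}\times\{0,1\}$, with the two classes given by the parity of the coordinate sum. Seven of its edges are unit segments. Draw an eighth as the polygonal line
$$
(0,0)\to(0,-1)\to(3,-1)\to(3,1)\to(2,1).
$$
These eight edges are embedded in the square lattice and have total length $14$. The ninth edge, from $(2,0)$ to $(0,1)$, is not yet drawn.

Dilate the picture by $R=mr$ and cut the eight edges into $14m$ segments of length $r$. In a large box $V$, replace each segment by a path from Lemma 3 with the same endpoints; call these paths *short*. Draw the ninth edge as a single *long* path from Lemma 3, joining $(2R,0)$ to $(0,R)$. Take all the paths independent.

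By (C), some two paths belonging to vertex-disjoint edges of $K_{3,3}$ meet. For any such pair, each endpoint of one path is at distance at least $R$ from each endpoint of the other. There are at most $(14m)^2/2$ short–short pairs and $14m$ short–long pairs. Apply the union bound and Lemma 3, let $V\uparrow\mathbb Z^2$, and use (A):
$$
1\le\frac{(14m)^2}{2}\,\frac{t(R)^2}{t(r)^2}+14m\,\frac{t(R)^2}{t(r)\,t(3R)}
=98\,g(m)^2+42\,\frac{g(m)^2}{g(3m)} .
$$

Suppose $g(m)\le1/400$ for some $m$. Then $98g(m)^2<1/43$, so
$$
g(3m)\le43\,g(m)^2\le g(m)/9 .
$$
Iterating gives $g(3^km)\le9^{-k}$, and hence $t(3^kR)\le27^{-k}$. By (A),
$$
\sum_{3^kR\le|x|<3^{k+1}R}\tau(x)\le36R^2\,3^{-k}.
$$
This is summable in $k$, contradicting (B). ∎

*Proof of Theorem 2.* The variable $\Phi^a_\varepsilon(f)$ is the conditional expectation of $\Phi^a(f)$ given the FK configuration and the signs of the retained clusters. By Jensen's inequality it satisfies the bounds of Lemma 1. Apply Lemma 2 to the full field and to each cutoff $1/m$, and take a diagonal subsequence. This gives all the asserted limits.

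It remains to prove
$$
\|\Phi^a(f)-\Phi^a_\varepsilon(f)\|_2\le C\sqrt\varepsilon\,\|f\|_*\qquad(0<a\le\varepsilon\le1). \tag{3}
$$
By Minkowski's inequality, it suffices to treat bounded $f$ vanishing outside one square $j+[0,1)^2$. Let $n=\lfloor1/a\rfloor$ and $s=\lfloor\varepsilon/a\rfloor$, so that $1\le s\le n$ and $s\le\varepsilon(n+1)$.

For $1\le r\le n$, apply Lemma 4 with $m=\lceil2n/r\rceil\le4n/r$. By monotonicity of $t$ it gives $r\,t(r)\le1600\,n\,t(2n)$. Therefore, by (A),
$$
\sum_{|x|\le s}\tau(x)\le1+8\sum_{r=1}^sr\,t(r)\le\Big(8+\frac1{t(1)}\Big)\sum_{r=1}^sr\,t(r)\le C'sn\,t(2n).
$$
Also by (A), $\Theta_a^{-2}\ge(n+1)^4\,t(2n)$.

At most $(n+1)^2$ sites have $f(ax)\ne0$. Two sites $x,y$ lie in the same cluster with probability $\tau(y-x)$, and they can lie in the same discarded cluster only if $|x-y|\le s$. Averaging over the independent signs gives
$$
\begin{aligned}
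\mathbb E\big(\Phi^a(f)-\Phi^a_\varepsilon(f)\big)^2
&=\Theta_a^2\sum_{x,y}f(ax)f(ay)\,\mathbb P(x,y\text{ lie in the same discarded cluster})\\
&\le\|f\|_\infty^2\,\frac{(n+1)^2\,C'sn\,t(2n)}{(n+1)^4\,t(2n)}
\ \le\ C'\varepsilon\,\|f\|_\infty^2 .
\end{aligned}
$$
This proves (3). Take $\varepsilon=1/m$ and pass to the limit along the subsequence. ∎
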